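\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,text={6.2in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHW}{\widetilde{CH}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hw}{\mathcal{H}^w_g}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
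\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\title[Chow-Witt rings, hyperelliptic curves and braid groups]{Chow-Witt rings of stacks of elliptic and hyperelliptic curves and the cohomology of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Chow-Witt ring of the stack of hyperelliptic curves with a marked Weierstrass point, and of its weighted projective compactification, in every genus and over every field of characteristic different from $2$. The answer involves the cohomology of braid groups with coefficients in the Witt ring. In genus one we also treat characteristic $2$, so that the Chow-Witt rings of $\Mcal_{1,1}$ and $\Mbar_{1,1}$ are determined over all fields.
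\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Integral Chow rings are known for a growing list of moduli stacks of curves. It starts with $\Mcal_{1,1}$, $\Mbar_{1,1}$ and $\Mcal_2$ (\cite{EG}, \cite{Vis}) and includes the stacks of hyperelliptic curves with marked Weierstrass points in every genus \cite{EH}. Much less is known about their quadratic refinements. Di Lorenzo and Mantovani \cite{DM} set up Chow-Witt theory for quotient stacks and presented the Chow-Witt rings of $\Mcal_{1,1}$ and $\Mbar_{1,1}$ over a perfect field of characteristic different from $2$ and $3$. Since then Yang \cite{Yan} has determined the untwisted ring of $\Mbar_{1,2}$ in characteristic zero, and $\Mbar_{0,n}$ has been studied by Hennig \cite{Hen} and by Liu and Peng \cite{LP}. We know of no such computation in genus at least two.

In this paper we remove all the hypotheses on the field from the theorem of \cite{DM}, and in characteristic different from $2$ we extend it to every genus. Let $\Hw$ be the stack of smooth hyperelliptic curves of genus $g$ with a marked Weierstrass point. Its objects are the curves $y^2=f(x)$ with $f$ monic and separable of degree $2g+1$. Asking only that $f$ have at least two distinct geometric roots gives a compactification $\cP_g$, studied by Fedorchuk \cite{Fed}. For $g=1$ these stacks are $\Mcal_{1,1}$ and $\Mbar_{1,1}$.

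The result is expressed through an explicit commutative differential graded ring. Let $\Theta\subset\QQ[u]$ be the subring with $\ZZ$-basis $\theta_i=2^i\binom ui$, $i\geq0$, and put
\[
B=\Theta\otimes{\textstyle\bigwedge}(\xi_1)\otimes\bigotimes_{\kappa}\Big(\Gamma(\omega_\kappa)\otimes{\textstyle\bigwedge}(\xi_\kappa)\Big),\qquad d\,\omega_\kappa^{[j]}=\ell\,\omega_\kappa^{[j-1]}\xi_\kappa,\quad d\theta_i=d\xi_1=d\xi_\kappa=0 .
\]
Here $\kappa=\ell^e$ runs over the prime powers greater than $1$, and $\Gamma$ is the divided power algebra over $\ZZ$. The pairs (degree, weight) of $\theta_i$, $\xi_\kappa$ (including $\kappa=1$) and $\omega_\kappa^{[j]}$ are $(0,i)$, $(2\kappa-1,2\kappa)$ and $j(2\kappa-2,2\kappa)$. Weights add over the tensor factors. The differential preserves the weight, and the elements of weight $>g$ span an ideal. Let $B_g$ be the quotient by this ideal and $B_g^+$ its part of positive weight. We define a graded $\GW(k)$-algebra
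\[
A_g=\GW(k)\oplus H^*\big(B_g^+\otimes\W(k)\big),
\]
and we write $A_g^{(w)}$ for its ideal spanned by the classes of weight at least $w$.

\begin{mainthm}\label{thmA}
Let $k$ be a field of characteristic $p\neq2$, let $g\geq1$ and $N=4g(2g+1)$. There are isomorphisms of $\GW(k)$-algebras
\begin{align*}
\CHW^*(\Hw,\bullet)&\simeq A_g[T,H]\big/\big(IT,\ IH,\ H^2-2h,\ \tfrac N2HT,\ A_g^{(1)}H,\ \theta_1T-NT,\ A_g^{(2)}T,\ \mathfrak F\big),\\
\CHW^*(\cP_g,\bullet)&\simeq \GW(k)[T,H,V]\big/\big(IT,\ IH,\ H^2-2h,\ hV,\ HV,\ V^2,\ MT^{2g},\ VT-\tfrac M2HT^{2g}\big).
\end{align*}
If $p\nmid N$, then $\mathfrak F=0$ and $M=4^g(2g+1)!$. If $p\mid N$, then $\mathfrak F$ consists of the elements $2N'\binom{2g+1}{pj}T^{j(p-1)}$ for $j\geq1$, where $N'$ is the prime-to-$p$ part of $N$, and $M=4^g(2g+1)!/\nu$, where $\nu$ is the largest power of $p$ dividing $2g+1$.
\end{mainthm}

\begin{mainthm}\label{thmB}
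Let $k$ be a field of characteristic $2$. There are isomorphisms of $\GW(k)$-algebras
\begin{align*}
\CHW^*(\Mbar_{1,1},\bullet)&\simeq \frac{\GW(k)[T,H,V]}{(IT,\ IH,\ H^2-2h,\ 3T^2,\ hV-HT,\ HV-2T,\ VT+HT^2,\ V^2-T^2)},\\
\CHW^*(\Mcal_{1,1},\bullet)&\simeq \CHW^*(\Mbar_{1,1},\bullet)[D,D']\big/\big(6HT,\ 12T,\ (h,H,T,V,D,D')\cdot(D,D')\big).
\end{align*}
\end{mainthm}

Let $\cL$ be the cotangent line at the marked point. The generator $T$, of bidegree $(1,\cL)$, is the Euler class of $\cL^\vee$, and $H$, of bidegree $(0,\cL)$, is the twisted hyperbolic form. The elements of $A_g$ are untwisted. The class $V$ has bidegree $(2g-1,\cO)$, while $D$ and $D'$ have bidegrees $(0,\cO)$ and $(0,\cL)$. For $g=1$ and $p\neq2,3$, Theorem \ref{thmA} is the theorem of \cite{DM}, whose discriminant class is $-\theta_1$. In characteristic $3$ the relation $8T^2=0$ appears on both stacks.

In genus one, \cite{DM} shows that the discriminant identifies the Chow-Witt ring of $\Mcal_{1,1}$ with that of $\cB\mu_{12}$. For Chow rings and $p\nmid N$ the analogous statement, with $\cB\mu_N$, holds in every genus. For Chow-Witt rings it fails for every $g\geq2$. Over $\QQ$ the ring $\CHW^*(\Hw,\bullet)$ is not even finitely generated as a $\GW(\QQ)$-algebra once $g\geq4$ (Corollary \ref{cor:new}). The source of these phenomena is the following result, whose proof occupies most of the paper. Let $C_n$ be the scheme of monic separable polynomials of degree $n$, and $\Br_s$ the braid group on $s$ strands.

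\begin{mainthm}\label{thmC}
Let $k$ be a field of characteristic different from $2$, and let $n\in\{2g,2g+1\}$. There is an isomorphism of graded $\W(k)$-algebras
\[
H^*(C_n,\bW)\simeq H^*\big(B_g\otimes\W(k)\big).
\]
For $0\leq s\leq g$, the summand of weight $s$ is isomorphic to $H^*(\Br_s,\W(k))$ as a graded module.
\end{mainthm}

We prove this over $\ZZ[1/2]$. Real points give the answer away from $2$, but they do not determine it at $2$. There we combine a cell structure with a product on the homology of $\coprod C_n$. Together they reduce all cup products to one coefficient for each generator, and a norm identity shows that this coefficient vanishes.

Several ingredients are classical. Filtering polynomials by their square factors goes back to Arnol'd \cite{Arn}. The complexes $F_s$ of \ref{sub:cells} are, up to signs, those of Fuks and Vainshtein (\cite{Fuk}, \cite{Vai}), read as bar complexes as in \cite{ETW}. Motivic stabilization maps for $C_n$ were constructed by Horel \cite{Hor}. The classes $\theta_i$ are forms of Serre's Witt invariants of \'etale algebras \cite{Ser}, whose cohomological counterparts on stacks of hyperelliptic curves appear in \cite{DP}. We do not treat $g\geq2$ in characteristic $2$, unpointed hyperelliptic curves, or the Deligne-Mumford compactification for $g\geq2$.

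\subsection*{Outline of the paper}
Section \ref{sec:facts} contains general facts on Chow-Witt groups. Section \ref{sec:geom} describes our stacks and their Chow rings, and recalls the homology of braid groups. In Section \ref{sec:witt} we prove Theorem \ref{thmC}, first additively and then multiplicatively. In Section \ref{sec:CW} we prove Theorems \ref{thmA} and \ref{thmB} and interpret the new classes.

\subsection*{Conventions and notation}
We write $I\subset\GW(k)$ for the fundamental ideal, $h=1+\fr{-1}$ and $\pf a=1-\fr a$. The Witt sheaf is $\bW$, and $\bI^j$ are the powers of its fundamental ideal, with $\bI^j=\bW$ for $j\leq0$. Cohomology is Nisnevich cohomology. For $X$ smooth, $\CHW^i(X,L)=H^i(X,\mathbf K^{\mathrm{MW}}_i(L))$ is computed by the Rost-Schmid complex; see \cite{Mor}, \cite{Fas}, and \cite{Deg} for characteristic $2$. If $k$ is imperfect we regard smooth $k$-schemes as essentially smooth over the prime field. Quotient stacks are handled through scheme approximations, as in \cite{DM}. The Picard groups of our moduli stacks are generated by $\cL$, and $\bullet$ denotes the sum over the twists $\cO$ and $\cL$. In all presentations the adjoined variables are central.

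\section{Some facts on Chow-Witt groups}\label{sec:facts}

In this section $k$ is any field and $X$ is a smooth scheme or a smooth quotient stack.

\subsection{Comparison with Witt cohomology}
Let $J^i(X,L)$ be the kernel of $\CHW^i(X,L)\to H^i(X,\bW(L))$. These groups form an ideal $J$. Multiplying a cycle by $h$ defines $\hyp\colon\CH^i(X)\to J^i(X,L)$, and its composite with the rank map to $\CH^i(X)$ is multiplication by $2$. The next lemma is a version of an argument of \cite{HW} and \cite{Wen}.

\begin{lemma}\label{lem:J}
The map $\CHW^i(X,L)\to H^i(X,\bW(L))$ is onto. There is a natural surjection $\CH^{i-1}(X)/2\to J^i(X,L)/\hyp\CH^i(X)$ which kills the image of $\CHW^{i-1}(X,L)$. Consequently $J^i(X,L)[1/2]\simeq\CH^i(X)[1/2]$, and a pull-back which is onto on Chow groups is onto on $J$.
\end{lemma}
\begin{proof}
The map from the Rost-Schmid complex of $\mathbf K_i^{\mathrm{MW}}$ to that of $\bI^i$ is onto. Its kernel is $\bigoplus\ZZ h$ in degree $i$ and zero above. Hence $\CHW^i/\hyp\CH^i=H^i(\bI^i(L))$. The complexes of $\bI^{i-1}$ and $\bW$ agree in degrees $\geq i-1$. The inclusion $\bI^i\subset\bI^{i-1}$ therefore gives an exact sequence
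\[
H^{i-1}(\bI^{i-1}(L))\to\CH^{i-1}(X)/2\to H^i(\bI^i(L))\to H^i(\bW(L))\to0,
\]
and all the claims follow.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $\pi\colon L^\times\to X$ be the complement of the zero section of a line bundle $L$. For every line bundle $L'$ on $X$ we have
\[
H^*(L^\times,\bW(L'))\simeq H^*(X,\bW(L'))\oplus H^*(X,\bW(L'\otimes L)).
\]
In particular, if $\cU$ is the universal line bundle on $\cB\Gm$, then $H^*(X\times\cB\Gm,\bW(L'))=H^*(X,\bW(L'))$ and $H^*(X\times\cB\Gm,\bW(L'\otimes\cU))=0$.
\end{lemma}
\begin{proof}
The tautological trivialization of $\pi^*L$ gives a map $\bW(L')\oplus\bW(L'\otimes L)\to R\pi_*\bW(L')$. Locally on $X$ it is the decomposition $H^*(X\times\Gm,\bW)=H^*(X,\bW)\oplus\fr tH^*(X,\bW)$, so it is an isomorphism. For the last claim use the torsor $X\to X\times\cB\Gm$. It is a section of the projection, so the first summand already surjects.
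\end{proof}

\subsection{Classifying stacks and weighted projective stacks}
On $\cB\Gm$ put $T=e(\cU^\vee)$, $t=c_1(\cU^\vee)$ and $H=\hyp(1)\in\CHW^0(\cB\Gm,\cU)$. The following is due to Wendt \cite{Wen}; we include a proof valid over all fields.

\begin{prop}\label{prop:BGm}
The ring $\CHW^*(\cB\Gm,\bullet)$ is $R:=\GW(k)[T,H]/(IT,IH,H^2-2h)$. Each of its bihomogeneous components of positive codimension embeds in $\CH^*(\cB\Gm)=\ZZ[t]$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:torsor} the Witt cohomology is $\W(k)$, in bidegree $(0,\cO)$. Apply Lemma \ref{lem:J}. In codimension $0$ we get $J^0=\ZZ h\oplus\ZZ H$. Let $i>0$. In twist $\cU^{i-1}$ the class $t^{i-1}$ lifts to $T^{i-1}$, so $J^i=\ZZ\hyp(t^i)$ maps isomorphically to $2\ZZ t^i$ and is generated by $HT^i$. In twist $\cU^i$ the subgroup $\ZZ\hyp(t^i)$ has index at most $2$ and $T^i$ maps to $t^i$, so $J^i=\ZZ T^i$. The relations lie in $J$ and can be checked in $\ZZ[t]$.
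\end{proof}

In particular $e(\cU^{-2j})=jHT$. We quote the next result from \cite{DM}.

\begin{thm}[Di Lorenzo-Mantovani]\label{thm:Bmu}
Let $k$ be perfect of characteristic not dividing $2m$. View $\cB\mu_{2m}$ as $(\cU^{2m})^\times$, with fibre coordinate $c$, and put $U=\fr c-1$. Then
\[
\CHW^*(\cB\mu_{2m},\bullet)=R[U]/(hU,\ HU,\ mHT,\ U^2+2U,\ UT-2mT).
\]
For $i>0$ the two groups in codimension $i$ are $\ZZ/4m\cdot T^i$ and $\ZZ/m\cdot HT^i$.
\end{thm}

\begin{lemma}\label{lem:wps}
Let $\cP$ be the weighted projective stack with positive weights $w_1,\dots,w_{2g}$ of even sum. There is an exact sequence
\[
0\to R/(w_1\cdots w_{2g}T^{2g})\to\CHW^*(\cP,\bullet)\xrightarrow{\ \partial\ }\W(k)\to0,
\]
where $\W(k)$ lies in bidegree $(2g-1,\cO)$ and $\partial$ is the residue at the origin.
\end{lemma}
\begin{proof}
The stack $\cP$ is the complement of the zero section of $\bigoplus\cU^{w_j}$. This bundle has square determinant, and its Euler class is $w_1\cdots w_{2g}T^{2g}$ by Proposition \ref{prop:BGm}. In the localization sequence, the term following $\CHW^i(\cP,\bullet)$ is
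$H^{i-2g+1}(\cB\Gm,\mathbf K^{\mathrm{MW}}_{i-2g}(\bullet))=H^{i-2g+1}(\cB\Gm,\bW(\bullet))$, and the next one is $H^{i+1}(\cB\Gm,\bW(\bullet))$. Lemma \ref{lem:torsor} computes both.
\end{proof}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Moduli of hyperelliptic curves with a Weierstrass point}
Assume $p\neq2$ and let $n=2g+1$. Denote by $P_n\simeq\Aff^n$ the space of monic polynomials $f=x^n+a_1x^{n-1}+\dots+a_n$.

\subsubsection{}\label{sub:pres}
By Riemann-Roch, an object of $\Hw$ is locally given by $y^2=f(x)$ with $f\in C_n$, and $(x,y)$ is unique up to $(x,y)\mapsto(\lambda^2x+r,\lambda^ny)$. Thus $\Hw=[C_n/(\mathbb G_a\rtimes\Gm)]$. Put $\cX=[C_n/\Gm]$. The map $\cX\to\Hw$ is an affine bundle, so it induces isomorphisms on Chow and Chow-Witt rings. On $\cX$ the bundle $\cL$ is the pull-back of $\cU$, the coefficient $a_j$ is a section of $\cL^{2j}$, and the discriminant trivializes $\cL^N$.

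\begin{prop}\label{prop:chow}
We have $\CH^*(\cX)=\ZZ[t]/(Nt)$ if $p=0$. If $p>0$, one adds the relations $N'\binom n{pj}t^{j(p-1)}$ for $j\geq1$, where $N'$ is the prime-to-$p$ part of $N$.
\end{prop}
In characteristic zero this is a theorem of Edidin and Hu \cite{EH}. We use envelopes, as in \cite{Vis}.
\begin{proof}
Consider the finite equivariant maps
\[
P_j\times P_{n-2j}\to P_n,\ (u,v)\mapsto u^2v,\qquad P_j\times P_{n-pj}\to P_n,\ (u,v)\mapsto u(x^p)v\quad(\text{if }p>0),
\]
for $j\geq1$. A non-separable polynomial over a field has a repeated or an inseparable irreducible factor. So these maps form an envelope of $P_n\smallsetminus C_n$. After inverting $p$ the first family suffices, since over a perfect field there is always a repeated factor. The sources are representations of $\Gm$, so the ideal of relations is generated by the push-forwards of $1$. Pushing forward the class of the origin shows that each of these is a ratio of top Chern classes, namely
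\[
\pm\frac{n!}{j!\,(n-2j)!}(2t)^j,\qquad \pm\frac{n!}{p^j\,j!\,(n-pj)!}(2t)^{j(p-1)} .
\]
The first is $\pm Nt$ for $j=1$. It is a multiple of $Nt$ for $j\geq2$, because $j!$ divides a product of $2j-2$ consecutive integers. The coefficient of the second has the same $p$-adic valuation as $\binom n{pj}$.
\end{proof}

\subsubsection{}\label{sub:Pg}
Let $Z\subset P_n$ be the reduced locus of polynomials with a single geometric root, so that $\cP_g=[(P_n\smallsetminus Z)/(\mathbb G_a\rtimes\Gm)]$. Let $\nu$ be the largest power of $p$ dividing $n$, with $\nu=1$ if $p=0$. Then $Z=\{(x^\nu-b)^{n/\nu}\}$ is an equivariant graph over the $a_\nu$-axis. Subtracting the functions that define this graph from the other coordinates, we see that $[(P_n\smallsetminus Z)/\Gm]$ is a line bundle over the weighted projective stack with weights $2j$, for $1\leq j\leq n$ and $j\neq\nu$. So $\cP_g$ has the Chow-Witt ring of that stack. The product of the weights is $M$, and one of them is $4$.

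\subsection{Real points and braid groups}
A real separable polynomial is determined by its real roots and by its roots in the upper half plane. Hence, for every $n$,
\[
C_n(\RR)\simeq\coprod_{s\leq n/2}K(\Br_s,1).
\]
Placing configurations side by side makes $\bigoplus_gH_*(C_{2g}(\RR),\FF_\ell)$ a graded-commutative algebra. It is a polynomial ring over $\bigoplus_sH_*(\Br_s,\FF_\ell)$ on the class $q'$ of the point $x^2-1$. Let $q\in H_0(\Br_1)$ be the class of $x^2+1$. We need the following classical result (\cite{Fuk}, \cite{Coh}, \cite{Vai}; see also the survey \cite{Ver}).

\begin{thm}[Fuks, Cohen, Vainshtein]\label{thm:braid}
Let $\ell$ be a prime. There are classes $\lambda_i\in H_{2\ell^i-1}(\Br_{2\ell^i},\FF_\ell)$ for $i\geq0$, with Bocksteins $\lambda'_i$ (and $\lambda_0'=0$), such that the monomials
\[
q^m\prod_{i\geq0}\lambda_i^{e_i}\prod_{i\geq1}(\lambda'_i)^{m_i},\qquad m,m_i\geq0,\quad e_i\in\{0,1\},
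\]
form a basis of $\bigoplus_sH_*(\Br_s,\FF_\ell)$. Each $z\in\{\lambda_i,\lambda'_i\}$ is primitive, in the sense that its diagonal is $z\otimes q^{2\ell^i}+q^{2\ell^i}\otimes z$. If $\ell=2$ then $\lambda'_{i+1}=\lambda_i^2$.
\end{thm}

\section{The Witt cohomology ring of the space of separable polynomials}\label{sec:witt}

In this section we work over $S=\operatorname{Spec}\ZZ[1/2]$, and $n$ is arbitrary.

\subsection{The $\bI^*$-cohomology over $\ZZ[1/2]$}
\subsubsection{}\label{sub:E}
The Gersten complex $\mathrm I^j(\QQ)\to\bigoplus_{\ell\neq2}\mathrm I^{j-1}(\FF_\ell)$ and the structure of $\W(\QQ)$ \cite[Chapter IV]{MH} show that $H^i(S,\bI^j)=0$ for $i>0$. They also give the groups $E_j=H^0(S,\bI^j)$. With $\epsilon=\pf2$,
\[
E_j=\Lambda:=\ZZ[\epsilon]/(2\epsilon,\epsilon^2)\ \ (j\leq0),\qquad E_1=(2,\epsilon),\qquad E_j=2^j\ZZ\ \ (j\geq2).
\]
Put $E=\bigoplus_{j\in\ZZ}E_j$. We use two ring maps out of $E$. The first, $E\to\Lambda$, is the sum of the inclusions. The second is the graded map $E\to\bigoplus_j\mathrm I^j(\RR)/\mathrm I^{j+1}(\RR)=\FF_2[\rho]$. The localization $E_{(2)}$ is a graded local ring with residue field $\FF_2[\rho]/(\rho)$, and $E[1/2]$ is a Laurent polynomial ring over $\ZZ[1/2]$.

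\subsubsection{}\label{sub:K}
For $X$ smooth over $S$ let $\sK(X)=\bigoplus_jR\Gamma(X,\bI^j)$. It is an algebra in the derived category of graded $E$-modules, and we call $j$ the weight. By Bachmann \cite[Theorem 1.1 and Section 2]{Bac}, this theory is represented by a commutative ring spectrum $\cK\in\mathrm{SH}(S)$ whose pull-back to a field represents $\bI^*$-cohomology over that field.

Call $X$ \emph{cellular} if $\cK\wedge X_+$ is a finite iterated extension of $\cK$-modules $\Sigma^{a,b}\cK$. Induction on the cells then shows three things. The object $\sK(X)$ is a bounded complex of finitely generated free graded $E$-modules. The K\"unneth map $\sK(X)\otimes_E\sK(Y)\to\sK(X\times Y)$ is an equivalence. For every field $k$ over $S$ we have $\sK(X_k)=\sK(X)\otimes_E\mathrm I^*(k)$, so that there is an equivalence of algebras
\begin{equation}\label{eq:basechange}
R\Gamma(X_k,\bW)\simeq\sK(X)\otimes_E\Lambda\otimes_\Lambda\W(k).
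\end{equation}

Jacobson \cite{Jac} proved that the signatures divided by $2^j$ identify $\operatorname{colim}_jH^*(X_\RR,\bI^j)$ with $H^*(X(\RR),\ZZ)$. For cellular $X$ it follows that
\begin{equation}\label{eq:real}
H^*\big(\sK(X)\otimes_E\FF_2[\rho]/(\rho-1)\big)=H^*(X(\RR),\FF_2),\qquad H^*\big(\sK(X)\otimes_E\Lambda/\ell\big)=H^*(X(\RR),\FF_\ell)
\end{equation}
for odd primes $\ell$, compatibly with products and Bocksteins.

We write $\sK_n=\sK(C_n)$, and $\sK_n^\vee$ for its dual. A dual basis element gets the degree and the weight of the element to which it is dual. Thus, when a homology class of weight $w$ is expanded in a homogeneous basis, the coefficient of a basis element $m$ comes from $E_{\wt(m)-w}$.

\subsection{A cell structure}\label{sub:cells}
Let $\binom{a+b}a_{-1}$ be the Gaussian binomial coefficient evaluated at $-1$. It is $0$ if $a$ and $b$ are odd, and $\binom{\lfloor(a+b)/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. It is congruent to $\binom{a+b}a$ modulo $2$.

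\begin{prop}\label{prop:cells}
The scheme $C_n$ is cellular. The complex $\sK_n$ has a free model with basis $[k_1|\cdots|k_r]$, where $r\geq0$, $k_i\geq1$ and $s=\sum k_i\leq n/2$. This element has degree $s-r$ and weight $s$, and
\[
d[k_1|\cdots|k_r]=\sum_{i=1}^{r-1}\pm\binom{k_i+k_{i+1}}{k_i}_{-1}[k_1|\cdots|k_i+k_{i+1}|\cdots|k_r]
\]
modulo the span of the basis elements of weight less than $s$.
\end{prop}
\begin{proof}
Let $A=\{s_1<\dots<s_r\}\subset\{1,\dots,\lfloor n/2\rfloor\}$. Put $s_0=0$, $k_i=s_i-s_{i-1}$ and $s=s_r$. Let $X_A$ parametrize the polynomials $f\in P_n$ together with monic $u_1\mid u_2\mid\dots\mid u_r$ such that $\deg u_i=s_i$ and $u_r^2\mid f$. Then
\[
X_A=P_{k_1}\times\dots\times P_{k_r}\times P_{n-2s}\simeq\Aff^{n-s}.
\]
Forgetting some of the $u_i$ gives a cube of finite morphisms with $X_\emptyset=P_n$. Let $\pi_A\colon X_A\to P_n$ be the projection and $\jmath\colon C_n\to P_n$ the inclusion. We claim that the total fibre of the cube $A\mapsto\pi_{A*}\cK$ in $\mathrm{SH}(P_n)$ is $\jmath_!\cK$.

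Over $C_n$ only $X_\emptyset$ is non-empty. Stratify the complement by the degree $j\geq1$ of the largest $u$ such that $u^2\mid f$ over an algebraic closure. Any polynomial whose square divides $f$ divides $u$. So over the $j$-th stratum, for every $A\not\ni j$, the finite map $X_{A\cup\{j\}}\to X_A$ is bijective on geometric points, hence a universal homeomorphism. For a finite universal homeomorphism $\psi$ the map $\cK\to\psi_*\cK$ is an equivalence. Indeed, this can be checked on the fibres over $S$ \cite[Proposition B.3]{BH}. On a fibre $\mathrm{SH}$ is invariant under universal homeomorphisms once the characteristic exponent is inverted \cite[Theorem 2.1.1]{EK}, and in odd characteristic $\cK$ is killed by $4$. By proper base change the total fibre vanishes on every stratum, which proves the claim.

Take cohomology with compact support and apply duality on $C_n\subset\Aff^n$. We obtain a filtration of $\cK\wedge C_{n+}$ by $r$, with one cell $\Sigma^{2s-r,s}\cK$ for each $A$. This gives the basis. The differential strictly lowers $r$. Since it raises $s-r$ by one, a component that lowers $r$ by at least two lowers $s$. The components that lower $r$ by one are, up to sign, the push-forwards of fundamental classes along the edges of the cube. The edge that forgets $u_r$ raises the dimension, so it contributes an element of $H^{>0}(S,\bI^*)=0$.

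Any other edge is the product of an identity with a multiplication map $P_a\times P_b\to P_{a+b}$. It contributes the quadratic degree of that map, an element of $\Lambda\subset\W(\QQ)$. We compute it at the point $\prod(x-z_i)$ over $\QQ(z_1,\dots,z_{a+b})$, where the fibre is split and \'etale. The Jacobian is the resultant, so the degree is
\[
\pm\sum_{|Q|=a}\Big\langle\prod_{i\in Q,\ j\notin Q}(z_i-z_j)\Big\rangle .
\]
Taking lexicographic leading coefficients defines a ring retraction $\W(\QQ(z))\to\W(\QQ)$. It turns this sum into $\pm\sum_Q(-1)^{\#\{i\in Q,\,j\notin Q,\,i>j\}}=\pm\binom{a+b}a_{-1}$.
\end{proof}

Let $F_s$ be the complex of free abelian groups spanned by the basis elements of weight $s$, with the displayed differential. Then $F_s\otimes E$ is a quotient of $\sK_{2s}$. For $s\geq2$ the element $[s]$ is the only basis element of $\sK_{2s}$ in the top degree $s-1$, so it is a cocycle. Put
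\[
\delta_s=\pf{(-1)^s\disc}\in H^0(C_{2s},\bI).
\]

\begin{lemma}\label{lem:norm}
For $s\geq2$ we have $\delta_s\cdot[s]=0$ in $H^{s-1}(C_{2s,\QQ},\bW)$.
\end{lemma}
\begin{proof}
Since $H^{s-1}(P_{2s,\QQ},\bW)=0$, the boundary map to cohomology with supports in the discriminant is injective. By construction it sends $[s]$ to the class of the locus $\{u^2:u\in P_s\}$, up to sign. The map $(u,c)\mapsto u^2-c$ embeds $P_s\times\Aff^1$ as a closed subvariety $Y\subset P_{2s}$ of codimension $s-1$. In the Gersten complex, $Y$ with the coefficient $\pf c$ has boundary $\pm\{c=0\}$. So $[s]$ is represented, up to sign, by the restriction of this cochain to $C_{2s}$.

At the generic point of $Y$ we have $u^2-c=(u-\sqrt c)(u+\sqrt c)$, and therefore
\[
(-1)^s\disc(u^2-c)=(-4c)^s\disc(u-\sqrt c)\disc(u+\sqrt c).
\]
This is the norm of $(2\sqrt c)^s\disc(u-\sqrt c)$ from $\QQ(Y)(\sqrt c)$. Finally $\pf c\pf b=0$ whenever $b$ is such a norm.
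\end{proof}

\subsection{A product in homology}
\subsubsection{}\label{sub:sp}
Let $Y$ be smooth over $S$, let $Z=\{\pi=0\}$ be a divisor smooth over $S$, and let $\jmath$ be the inclusion of its complement. Sheafifying the localization sequence shows that $R^i\jmath_*\bI^*=0$ for $i>0$, and that along $Z$ the sheaf $\jmath_*\bI^*$ is free over $\bI^*$ on $1$ and $\pf\pi$. As $\pf\pi^2=\pf{-1}\pf\pi$, the rule $\pf\pi\mapsto0$ defines a map of sheaves of $E$-algebras from $\jmath_*\bI^*$ to $\bI^*_Z$. We get a morphism of algebras
\[
\spe_\pi\colon\sK(Y\smallsetminus Z)\to\sK(Z).
\]
It commutes with transversal pull-back, and it depends only on the class of $\pi$ in the conormal bundle. We need three further properties, all of which are read off on the stalks.
\begin{enumerate}
\item Suppose that $\pi_1\pi_2=0$ has normal crossings. Consider a two-step specialization to $\{\pi_1=\pi_2=0\}$, in either order, whose parameters are monomials in $\pi_1$ and $\pi_2$. It is induced by the map of sheaves that sends $\fr{\pi_1}$ and $\fr{\pi_2}$ to $1$. So all such specializations agree.
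\item On $\bW$ we have $\spe_{\pm\pi}(a+b\fr\pi)=a\pm b$. So $\spe_\pi-\spe_{-\pi}$ is twice a map of sheaves.
\item On real points, $\spe_\pi$ is restriction to the side $\pi>0$ of a tubular neighbourhood of $Z(\RR)$.
\end{enumerate}

\subsubsection{}
Let $\Omega\subset C_a\times C_b\times\Aff^1$ be the open set of triples $(f_1,f_2,t)$ such that $f_1(x)f_2(x-t)$ is separable. This polynomial defines a map $\Omega\to C_{a+b}$. The resultant of the two factors is monic in $t$ up to sign, so $\Omega\cup\{t=\infty\}$ is open in $C_a\times C_b\times\mathbb P^1$. Pull-back followed by $\spe_{1/t}$ gives a morphism of algebras
\[
\sigma\colon\sK_{a+b}\to\sK_a\otimes_E\sK_b .
\]
Its dual is a product $\sK_a^\vee\otimes\sK_b^\vee\to\sK_{a+b}^\vee$, and the diagonal $\Delta$ dual to the cup product is multiplicative for it. By \ref{sub:sp}(3), under \eqref{eq:real} this product is the juxtaposition of real configurations. Since the discriminant is multiplicative up to the square of a resultant, we have in Witt cohomology
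\begin{equation}\label{eq:disc}
\sigma\fr{\disc}=\fr{\disc}\otimes\fr{\disc}.
\end{equation}

\begin{lemma}\label{lem:assoc}
The product is associative in the derived category. After tensoring with $\Lambda/2$ it is commutative.
\end{lemma}
\begin{proof}
Put $X=C_a\times C_b\times C_c$, and let $\psi=f_1(x)f_2(x-t)f_3(x-t-t')$, a rational map from $X\times\Aff^2$ to $C_{a+b+c}$. The two iterates of $\sigma$ are $\spe_{1/t}\spe_{1/t'}\psi^*$ and $\spe_{1/t'}\spe_{1/t}\psi^*$.

Blow up $(\infty,\infty)\in\mathbb P^1\times\mathbb P^1$, and let $\Sigma$ be the exceptional curve, with coordinate $v=t/t'$. The three resultants are, up to sign, monic in $t$, $t'$ and $t+t'$. So the closures of their zero loci meet $X\times\Sigma$ only in $v=-1$. Put $\Sigma^\circ=\Sigma\smallsetminus\{0,-1,\infty\}$, and let $\gamma$ be $\psi^*$ followed by the specialization to $X\times\Sigma^\circ$ with parameter $1/t$. By \ref{sub:sp}(1), applied at $v=0$ and at $v=\infty$, the two iterates are $\spe_v\gamma$ and $\spe_{1/v}\gamma$. Now $\sK(X\times\Sigma^\circ)$ is free over $\sK(X)$ on $1$, $\pf v$ and $\pf{1+v}$. Both $\spe_v$ and $\spe_{1/v}$ are $\sK(X)$-linear and unital, and both kill the last two generators. Hence they agree.

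Translations act trivially on $\sK_{a+b}$ by homotopy invariance, so exchanging the two factors amounts to replacing $t$ by $-t$. Commutativity follows from \ref{sub:sp}(2).
\end{proof}

\subsection{Additive structure}
\subsubsection{}\label{sub:G}
Let $G$ be the tensor product of the polynomial ring over $\ZZ$ on $q,\zeta,\beta_\kappa$ with the exterior algebra on $\alpha_1,\alpha_\kappa$, where $\kappa=\ell^e>1$. Its differential is given by $\partial\alpha_\kappa=\ell\beta_\kappa$ and kills the other generators. The gradings are as follows.
\[
\begin{array}{ccccc}
\toprule
 & q & \zeta & \alpha_\kappa\ (\kappa\geq1) & \beta_\kappa\\
\midrule
\text{degree} & 0 & 0 & 2\kappa-1 & 2\kappa-2\\
\text{weight} & 0 & 1 & 2\kappa & 2\kappa\\
\text{size} & 1 & 1 & 2\kappa & 2\kappa\\
\bottomrule
\end{array}
\]
Give $G$ the multiplicative diagonal with
\begin{equation}\label{eq:coprod}
\Delta q=q\otimes q,\quad\Delta\zeta=\zeta\otimes q+q\otimes\zeta+2\,\zeta\otimes\zeta,\quad\Delta z=z\otimes q^{2\kappa}+q^{2\kappa}\otimes z\quad(z=\alpha_\kappa,\beta_\kappa).
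\end{equation}
The part $G_g$ of size $g$ is a differential graded coalgebra, and its dual algebra is $B_g$. The elements $\theta_i$, $\xi_\kappa$ and $\omega_\kappa^{[j]}$ are dual to $\zeta^i$, $\pm\alpha_\kappa$ and $\beta_\kappa^j$, each multiplied by the appropriate power of $q$. To see that the $\theta_i$ multiply as in $\Theta$, note that $\theta_i$ takes the value $2^i\binom ui$ on the group-like element $(q+2\zeta)^uq^{g-u}$.

For a prime $\ell$, call a monomial \emph{$\ell$-typical} if all the indices $\kappa$ occurring in it are powers of $\ell$, with $\kappa=1$ allowed. These monomials form a basis of $H_*(G\otimes\FF_\ell)$.

\subsubsection{}
We now realize the generators geometrically. As $C_2\simeq\Aff^1\times\Gm$, the algebra $\sK_2$ is free on $1$ and $\delta_1$. Let $q,\zeta\in\sK_2^\vee$ be the dual basis. For $\kappa\geq1$ let
\[
\alpha_\kappa=[2\kappa]^\vee\in F_{2\kappa}^\vee\subset\sK_{4\kappa}^\vee .
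\]
By Proposition \ref{prop:cells}, the non-zero coefficients of $\partial\alpha_\kappa$ are $\pm\binom\kappa j$ for $0<j<\kappa$. So $\partial\alpha_1=0$, and for $\kappa=\ell^e>1$ the element $\beta_\kappa=\partial\alpha_\kappa/\ell$ is a cycle in the torsion-free complex $F_{2\kappa}^\vee$.

Represent the products by chain maps. Order the generators so that $\beta_\kappa$ immediately precedes $\alpha_\kappa$, and send each ordered monomial to the corresponding product, bracketed from the left. Replacing $\alpha_\kappa$ by $\beta_\kappa$ keeps a monomial ordered. So we obtain a chain map
\[
\phi_{2g}\colon G_g\otimes E\to\sK_{2g}^\vee
\]
which preserves weights. Multiplying by the class of a point of $C_1=\Aff^1$ gives $\phi_{2g+1}\colon G_g\otimes E\to\sK_{2g+1}^\vee$.

\begin{prop}\label{prop:additive}
For $n\in\{2g,2g+1\}$ the map $\phi_n$ is a homotopy equivalence.
\end{prop}
\begin{proof}
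Both sides are bounded complexes of free modules. It is enough to show that $\phi_n$ is a quasi-isomorphism over $E_{(2)}$ and over $E[1/2]$.

Let $L'\to L$ be the map induced by $\phi_n$ on homology with coefficients in $\FF_2[\rho]$. The module $L'$ is free on the $2$-typical monomials of size $g$. Modulo $\rho$, Proposition \ref{prop:cells} gives $\sK_n\otimes_E\FF_2=\bigoplus_{s\leq g}F_s/2$. This is the part of weight at most $g$ of the bar complex of the divided power algebra
\[
\Gamma_{\FF_2}(y)=\bigotimes_{i\geq0}\FF_2[y^{[2^i]}]/(y^{[2^i]})^2 .
\]
Its homology has the bigraded dimensions of a polynomial ring on generators $z_i$, for $i\geq0$, of degree $2^i-1$ and weight $2^i$. Match $z_0$ with $\zeta$, $z_{i+1}$ with $\alpha_{2^i}$, and $z_{i+1}^2$ with $\beta_{2^{i+1}}$. We see that a minimal free model of $\sK_n^\vee\otimes_E\FF_2[\rho]$ has its generators in the same bidegrees as $L'$.

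By Theorem \ref{thm:braid}, the number of these generators is the total dimension of $H_*(C_n(\RR),\FF_2)$. By \eqref{eq:real} the differential of the minimal model vanishes at $\rho=1$. Being homogeneous, it vanishes. So $L$ is free and has the same Hilbert series as $L'$.

Apply this first to $n=4\kappa$ with $\kappa=2^i$. The cycle $\alpha_\kappa$ lies in the top degree, so it is a non-zero homogeneous element of $L$, and it stays non-zero at $\rho=1$. The group $H_{2\kappa-1}(C_{4\kappa}(\RR),\FF_2)$ is spanned by $\lambda_i$. Hence $\alpha_\kappa$ realizes to $\lambda_i$, and $\beta_\kappa$ realizes to its Bockstein $\lambda'_i$. The classes $q$ and $\zeta$ realize to $q$ and $q'-q$.

For any $n$, Theorem \ref{thm:braid} now shows that $L'\to L$ is bijective at $\rho=1$. So it is injective, and hence bijective by the equality of Hilbert series. Nakayama's lemma shows that $\phi_n$ is a quasi-isomorphism over $E_{(2)}$.

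Now let $\ell$ be odd and $\kappa=\ell^i$. With coefficients in $\Lambda/\ell=\FF_\ell$, the cycle $\alpha_\kappa$ is again a non-zero class of top degree. So $(\alpha_\kappa,\beta_\kappa)$ realizes to a non-zero multiple of $(\lambda_i,\lambda'_i)$, and $\zeta$ realizes to $(q'-q)/2$. By Theorem \ref{thm:braid}, $\phi_n$ is a quasi-isomorphism modulo every odd prime. Hence it is one over $E[1/2]$.
\end{proof}

\subsection{Multiplicative structure}
For a prime $\ell$ put $\mathcal A_\ell=\bigoplus_gH_*(\sK_{2g}^\vee\otimes_E\Lambda/\ell)$. It is free over $\Lambda/\ell$ on the $\ell$-typical monomials. It is an associative and graded-commutative algebra, by Lemma \ref{lem:assoc} if $\ell=2$ and by \eqref{eq:real} otherwise. Its diagonal is multiplicative.

\begin{lemma}\label{lem:prim}
The $\ell$-typical generators satisfy \eqref{eq:coprod} in $\mathcal A_\ell$.
\end{lemma}
\begin{proof}
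For $q$ and $\zeta$ this is the relation $\delta_1^2=2\delta_1$. For odd $\ell$ the remaining formulas are contained in Theorem \ref{thm:braid}. Let $\ell=2$, $\kappa=2^i$ and $s=2\kappa$.

We first use the graded coefficient ring $E/2$, over which the homology is also free on the $2$-typical monomials. Define the \emph{length} of a monomial by $l(m)=\wt(m)-\deg(m)$. The generators $q,\zeta,\alpha_{\kappa'},\beta_{\kappa'}$ have lengths $0,1,1,2$. The counit is $1$ on $q^s$ and vanishes on the other monomials of size $s$, so
\[
\Delta\alpha_\kappa=\alpha_\kappa\otimes q^s+q^s\otimes\alpha_\kappa+\sum c_{m,m'}\,m\otimes m'.
\]
The sum runs over monomials $m,m'\neq q^s$ of size $s$ with $\deg m+\deg m'=s-1$. The coefficient $c_{m,m'}$ comes from $E_j$, where
\[
j=\wt(m)+\wt(m')-s=l(m)+l(m')-1\geq1 .
\]
For $j\geq2$ the image of $E_j=2^j\ZZ$ in $\Lambda/2$ is zero. For $j=1$ both monomials have length one. Since $s-1$ is odd, this forces $\{m,m'\}=\{q^{s-1}\zeta,\alpha_\kappa\}$. By cocommutativity there is therefore an element $c\in\Lambda/2$ such that, in $\mathcal A_2$,
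\[
\Delta\alpha_\kappa=\alpha_\kappa\otimes q^s+q^s\otimes\alpha_\kappa+c\,(q^{s-1}\zeta\otimes\alpha_\kappa+\alpha_\kappa\otimes q^{s-1}\zeta).
\]
By \eqref{eq:disc}, the class $\delta_s$ takes the value $0$ on $q^s$ and $1$ on $q^{s-1}\zeta$. So $c$ is the value of $\delta_s\cdot[s]$ on $\alpha_\kappa$. By Lemma \ref{lem:norm} it vanishes in $\W(\QQ)/2$. The signature and the residue at $2$ show that $\Lambda/2$ embeds in $\W(\QQ)/2$. Hence $c=0$ and $\alpha_\kappa$ is primitive.

The only $2$-typical monomial of size $4\kappa$ and degree $4\kappa-2$ is $\beta_{2\kappa}$. So over $E/2$ we have $\alpha_\kappa^2=c'\beta_{2\kappa}$ with $c'\in E_0/2=\FF_2[\epsilon]$. The relation $\lambda_i^2=\lambda'_{i+1}$ shows that $c'\equiv1$ modulo $\epsilon$, so $c'$ is a unit. The square of a primitive element of $\mathcal A_2$ is primitive, hence so is $\beta_{2\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
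Call a bounded complex of finitely generated free abelian groups \emph{elementary} if it is homotopy equivalent to a sum of shifts of $\ZZ$ and of complexes $\ZZ\xrightarrow{\ell}\ZZ$ with $\ell$ prime. This class is closed under duals, tensor products and direct summands. It contains $G_g$, and so it contains $Q=G_g^\vee\otimes G_g\otimes G_g$.

Transport the diagonal of $\sK_{2g}^\vee\otimes_E\Lambda$ to $G_g\otimes\Lambda$ along $\phi_{2g}$. Its difference with the diagonal of \ref{sub:G} is an element of
\[
H_0(Q\otimes\Lambda)=H_0(Q)\oplus H_0(Q/2)\,\epsilon .
\]
Since $Q$ is elementary, this group embeds in $\prod_\ell H_0(Q\otimes\Lambda/\ell)$. As $\Lambda/\ell$ is an $\FF_\ell$-algebra, the $\ell$-th component of a map is determined by its effect on homology with coefficients in $\Lambda/\ell$. There the two diagonals agree on generators by Lemma \ref{lem:prim}. They then agree on all $\ell$-typical monomials, because both are multiplicative and no $\alpha_\kappa$ occurs twice in a term of the expansion. So the two diagonals are homotopic.

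Multiplication by the class of a point of $C_1$ respects diagonals, so the same holds for $\phi_{2g+1}$. Dually, $\sK_n\otimes_E\Lambda\simeq B_g\otimes\Lambda$ as algebras in the derived category of $\Lambda$. The first claim follows from \eqref{eq:basechange}.

Consider the part of weight $s$ of $G_g$. Drop $q$ from its monomials and then rename $\zeta$ as $q$. By Theorem \ref{thm:braid}, this matches its homology modulo each $\ell$, together with the Bockstein, with that of $\Br_s$. The homology of the Bockstein is accounted for by $H_0(\Br_s,\ZZ)=\ZZ$ and, if $s\geq2$, by $H_1(\Br_s,\ZZ)=\ZZ$. So the chains of $\Br_s$ form an elementary complex too, and the two complexes are homotopy equivalent. This proves the second claim.
\end{proof}

Since $\phi_n$ preserves weights, and by \eqref{eq:disc}, the isomorphism just constructed satisfies
\begin{equation}\label{eq:theta}
\theta_i\in H^0(C_n,\bI^i),\qquad\fr{(-1)^g\disc}=\sum_{i=0}^g(-1)^i\theta_i .
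\end{equation}

\section{The Chow-Witt rings of $\Hw$, $\cP_g$, $\Mcal_{1,1}$ and $\Mbar_{1,1}$}\label{sec:CW}

Except in \ref{sub:char2}, we assume $p\neq2$ and put $n=2g+1$. As in \ref{sub:pres} we replace $\Hw$ by $\cX$.

\subsection{The Chow-Witt groups of $\Hw$}
\begin{lemma}\label{lem:WX}
We have $H^*(\cX,\bW(\cL))=0$, and pull-back gives a ring isomorphism $H^*(\cX,\bW)\simeq H^*(C_n,\bW)$.
\end{lemma}
\begin{proof}
Let $\cX'=[C_n/\Gm]$ for the action in which $a_j$ has weight $j$, and let $\cL'$ be its tautological line bundle. Then $\cX$ is the torsor $(\cL'\otimes\cU^{-2})^\times$ over $\cX'\times\cB\Gm$, and $\cL$ is the pull-back of $\cU$. By Lemma \ref{lem:torsor}, $H^*(\cX,\bW(\cL))$ is the sum of the Witt cohomologies of $\cX'\times\cB\Gm$ in the twists $\cU$ and $\cL'\otimes\cU^{-1}$, and both vanish. The same lemma, applied to $C_n\to\cX$, gives the second claim.
\end{proof}

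\subsubsection{}
Write $2g=md$, with $m$ a power of $2$ and $d$ odd. Then $N=2m\cdot dn$ with $dn$ odd. Choose a monic separable $\varphi\in\bar k[x]$ of degree $d$ with $\varphi(0)\neq0$. The family $c\mapsto x\,c^d\varphi(x^m/c)$ is equivariant when $c$ has weight $2m$. It defines a map $\iota\colon\cB\mu_{2m,\bar k}\to\cX$. Combining $\iota^*$ with the rank map gives a homomorphism, compatible with products,
\[
\varrho\colon\CHW^i(\cX,L)\to\CHW^i(\cB\mu_{2m,\bar k},L)\times\CH^i(\cX)[1/2].
\]

\begin{prop}\label{prop:groups}
For $i>0$ the restriction of $\varrho$ to $J^i(\cX,L)$ is bijective. There is an isomorphism of $\GW(k)$-modules
\[
\CHW^*(\cX,\bullet)\simeq R/(\tfrac N2HT,\mathfrak F)\oplus A_g^{(1)},
\]
and the inclusion of each summand is multiplicative.
\end{prop}
For $p\nmid N$, writing $\mathcal S^i=\bigoplus_{s=1}^gH^i(\Br_s,\W(k))$, the groups are therefore as follows.
\[
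\begin{array}{cccc}
\toprule
\text{Twist} & i=0 & i\text{ odd} & i>0\text{ even}\\
\midrule
\cO & \GW(k)\oplus\bigoplus_{j=1}^g\W(k)\theta_j & \ZZ/\tfrac N2\cdot HT^i\oplus\mathcal S^i & \ZZ/2N\cdot T^i\oplus\mathcal S^i\\[2pt]
\cL & \ZZ\cdot H & \ZZ/2N\cdot T^i & \ZZ/\tfrac N2\cdot HT^i\\
\bottomrule
\end{array}
\]
\begin{proof}
The bundle $\cL^N$ is trivial, so $\frac N2HT=e(\cL^{-N})=0$. For $i>0$, the components of codimension $i$ of $R/(\frac N2HT)$ are $\ZZ/2N\cdot T^i$ and $\ZZ/\frac N2\cdot HT^i$. They surject onto the groups $J^i(\cX,L)$, by Lemma \ref{lem:J} and Proposition \ref{prop:chow}.

By Theorem \ref{thm:Bmu}, their $2$-primary parts map bijectively to $\CHW^i(\cB\mu_{2m,\bar k},L)$. So these parts inject into $J^i$, and $\iota^*$ is bijective on the $2$-primary part of $J^i$. By Lemma \ref{lem:J}, the odd part of $J^i$ is $\CH^i(\cX)[1/2]$. This proves the first claim. The elements of $\mathfrak F$ have odd order in $R/(\frac N2HT)$, so Proposition \ref{prop:chow} shows that they generate the kernel of the surjection onto $J^{>0}$.

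By Lemmas \ref{lem:J} and \ref{lem:WX} and Theorem \ref{thmC}, the quotient of $\CHW^*(\cX,\bullet)$ by $J$ is $\W(k)\oplus A_g^{(1)}$. An element of $A_g^{(1)}$ of degree $0$ has even rank by \eqref{eq:theta}, so it has a unique lift of rank zero. An element of positive degree has a unique lift in $\ker\varrho$. By uniqueness this lifting is $\GW(k)$-linear and multiplicative. As $J^0=\ZZ h\oplus\ZZ H$, we obtain the stated decomposition.
\end{proof}

\subsection{Multiplicative structures}
\begin{proof}[Proof of Theorem \ref{thmA} for $\Hw$]
By Proposition \ref{prop:groups}, it remains to multiply the elements $a\in A_g^{(1)}$ by $H$ and $T$. These products lie in $J$. If $a$ has positive degree, then $\varrho(a)=0$, so $aH=aT=0$. If $a$ has degree $0$, then $aH\in\ZZ H$ has rank zero, so it vanishes.

The group $\CHW^0(\cB\mu_{2m,\bar k},\cO)=\ZZ\oplus\ZZ/2\cdot U$ embeds in $\GW(\bar k(c))$, and $\mathrm I^2(\bar k(c))=0$. The discriminant pulls back to a constant multiple of the odd power $c^{dn}$. So \eqref{eq:theta} gives $\iota^*\theta_i=0$ for $i\geq2$ and $\iota^*\theta_1=U$. Hence $\theta_iT=0$ for $i\geq2$, and
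\[
\varrho(\theta_1T)=(UT,0)=(2mT,0)=\varrho(NT).
\]
All the stated relations therefore hold. Conversely, the relations show that the presented ring is spanned by the images of $R/(\frac N2HT,\mathfrak F)$ and $A_g^{(1)}$. By Proposition \ref{prop:groups} it maps bijectively to $\CHW^*(\cX,\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for $\cP_g$]
We argue as \cite{DM} do in genus one, on the weighted projective stack of \ref{sub:Pg}. Let $e_4\colon\cB\mu_4\to\cP$ be the coordinate point of weight $4$. Its normal bundle has square determinant, and we put $V=e_{4*}U\in\CHW^{2g-1}(\cP,\cO)$. The residue of $U=\fr c-1$ at $c=0$ is a unit, so $\partial V$ generates $\W(k)$.

The relations $hU=HU=0$ and $UT=4T$ hold over the prime field by Theorem \ref{thm:Bmu}, hence over $k$. The projection formula gives $hV=HV=0$. So Lemma \ref{lem:wps} yields
\[
\CHW^*(\cP_g,\bullet)=R/(MT^{2g})\oplus\W(k)V .
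\]
The class $e_{4*}1$ is the Euler class of the sum of the other $2g-1$ line bundles, which is $-\frac M8HT^{2g-1}$ by Proposition \ref{prop:BGm}. Thus $VT=4T\cdot e_{4*}1=\frac M2HT^{2g}$. Finally $V^2$ lies in $\ZZ/M\cdot T^{4g-2}$, which embeds in the Chow ring $\ZZ[t]/(Mt^{2g})$. Since $V$ maps to zero there, $V^2=0$.
\end{proof}

\subsection{Elliptic curves in characteristic two}\label{sub:char2}
\begin{proof}[Proof of Theorem \ref{thmB}]
The stack $\Mbar_{1,1}$ is the quotient of the space of Weierstrass equations $(a_1,a_2,a_3,a_4,a_6)$ with $(c_4,\disc)\neq(0,0)$ by an extension of $\Gm$ by a split unipotent group. By homotopy invariance we may take the quotient by $\Gm$ alone, where $a_j$ has weight $j$. In characteristic $2$,
\[
c_4=a_1^4,\qquad\disc=a_1^4(a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2)+a_1^3a_3^3+a_3^4 .
\]
So stability means $(a_1,a_3)\neq(0,0)$, and the quotient is a vector bundle over the weighted projective line with weights $1$ and $3$. By Lemma \ref{lem:wps} its Chow-Witt ring is an extension of $\W(k)$ by $R/(3T^2)$. By Lemma \ref{lem:J} the ideal $J$ is the image of $J(\cB\Gm)$. So each component of $J$ embeds in the Chow ring $\ZZ[t]/(3t^2)$.

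Let $e_1\colon Y\to\Mbar_{1,1}$ be the divisor $a_1=0$. On $Y$ the section $a_3$ trivializes $\cL^3$, and we put $V=-e_{1*}\fr{a_3}\in\CHW^1(\Mbar_{1,1},\cO)$. Its residue at the origin is a unit, and its Chow class is $t$. The products $hV$, $HV$, $VT$ and $V^2$ lie in $J$. Comparing Chow classes, they equal $HT$, $2T$, $-HT^2$ and $T^2$. In the presented ring, the cokernel of the map from $R/(3T^2)$ is a cyclic $\W(k)$-module generated by $V$. The first isomorphism follows.

The nodal locus $Z=\{\disc=0\}$ lies in the chart $a_1=1$, where it is a graph over the coordinates $a_2,a_3,a_4$. So $Z\simeq\Aff^3$. On $\Mcal_{1,1}$ put
\[
D=\fr{\disc}-1,\qquad D'=\fr{a_1}D .
\]
The form $D'$ is twisted by $\cL$ and is at first defined only away from $Y$. Since $\disc=a_3^4$ on $Y$, the form $D'$ is unramified along $Y$, and both $D$ and $D'$ restrict to zero on $Y$. Both have unit residue along $Z$, and both are killed by $h$.

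It follows from the localization sequence for $Z$ that, in codimension $0$, removing $Z$ adds the summands $\W(k)D$ and $\W(k)D'$. It also follows that the push-forward from $Z$ vanishes in Witt cohomology, in both twists. The push-forwards of the generators of $\CHW^0(Z)=\GW(k)$ therefore lie in $J^1$. They have Chow class $-12t$, so they are $-6HT$ and $-12T$. As $Z$ has no higher cohomology, in positive codimension the restriction to $\Mcal_{1,1}$ is onto, with kernel spanned by these two classes.

The classes $T=-e_{1*}1$ and $V$ are push-forwards from $Y$, so they annihilate $D$ and $D'$. The remaining products are computed at the generic point, where $h=2$. There $HD=HD'=0$ and $D^2=-2D=0$, whence $DD'=D'^2=0$.
\end{proof}

\subsection{Geometric interpretation of the new classes}
\subsubsection{}
Let $\mathrm{Tr}_f$ be the trace form of the \'etale algebra $k[x]/(f)$ of unmarked Weierstrass points. It is additive under $\sigma$, and in Witt cohomology it equals $\fr2\delta_1$ on $C_2$ and $1$ on $C_1$. Evaluating on the monomials $q^{g-i}\zeta^i$ shows that $\theta_1$ is the lift of rank zero of $\fr2(\mathrm{Tr}_f-1)$. If the real locus of a real curve has $u+1$ components, then $f$ has $2u+1$ real roots, and the signature of $\theta_i$ at this curve is $2^i\binom ui$. So the variable $u$ in the definition of $\Theta$ counts the ovals that miss the marked point.

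For $g=2\kappa$, identify the Witt cohomologies of $C_{2g+1}$ and $C_{2g}$. The proof of Lemma \ref{lem:norm} shows that $\xi_\kappa$ is, up to sign, the locus of the polynomials that differ from a square by a constant $c$, with coefficient $\pf c$.

For example, $A_2=\GW(k)\oplus\W(k)\theta_1\oplus\W(k)\theta_2\oplus\W(k)\xi_1$, with
\[
\theta_1^2=2\theta_1+2\theta_2,\qquad\theta_1\theta_2=\theta_2^2=4\theta_2,\qquad\theta_1\xi_1=\theta_2\xi_1=\xi_1^2=0 .
\]
Over $\RR$ the divisor class $\xi_1$ detects the loop that exchanges two pairs of conjugate Weierstrass points. We close with two consequences of Theorem \ref{thmA} in higher genus.

\begin{cor}\label{cor:new}
\begin{enumerate}
\item If $k$ is formally real and $\ell\leq g/2$ is a prime, then $\xi_\ell\in\CHW^{2\ell-1}(\Hw,\cO)$ has order $\ell$ and maps to zero in the Chow ring.
\item For $k=\QQ$, the $\GW(\QQ)$-algebra $\CHW^*(\Hw,\bullet)$ is finitely generated if and only if $g\leq3$.
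\end{enumerate}
\end{cor}
\begin{proof}
The class $\xi_\ell$ generates a summand $\W(k)/\ell$, which is non-zero. In positive codimension the Chow ring is detected by $\iota^*$ and by inverting $2$, so $\ker\varrho$ maps to zero in it. This proves (1).

For $g\leq3$ the differential of $B_g$ vanishes, so $A_g$ is a finite $\GW(\QQ)$-module. Let $g\geq4$. The part of codimension $0$ is a finite module, so finite generation of the algebra would make $\CHW^2(\Hw,\cO)$ a finite module. This module has the direct summand $\W(\QQ)[2]\cdot\omega_2$. The ideal $\W(\QQ)[2]\subset I$ contains $\pf\ell$ for every prime $\ell\equiv1\bmod4$. On the other hand, the signed discriminant maps a finitely generated submodule of $I$ onto a finite subgroup of $\QQ^\times/\QQ^{\times2}$. So this summand is not finitely generated.
\end{proof}

\end{document}
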